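\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\td}{td}
\newcommand{\CoH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Non-Jordan groups without actions of Abelian varieties]{The birational automorphism group can be non-Jordan without actions of Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

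\begin{abstract}
A group is Jordan if its finite subgroups have Abelian subgroups of bounded index. Zarhin's construction of non-Jordan birational automorphism groups starts from an action of an Abelian variety. Up to dimension three it accounts for all examples.

We show that this fails in higher dimensions. For every $r$ and every large prime $\ell$ we construct a complex variety $X$ such that $\Bir(X)$ contains every finite nilpotent group of class at most two, rank at most $r$ and order prime to $\ell$. Nevertheless, all connected algebraic subgroups of $\Bir(X)$ are linear, and together they generate a Jordan group.
\end{abstract}

\keywords{birational automorphism group, Jordan group, nilpotent group, Brauer group}
\maketitle

\section{Introduction}

Unless another field is named, we work over $\CC$.

\begin{defn}
A group is \emph{Jordan} if, for some $J\in\ZZ^+$, each of its finite subgroups has an Abelian subgroup of index at most $J$. A finite group has \emph{rank at most $r$} if each of its subgroups is generated by $r$ elements. A \emph{connected algebraic subgroup} of $\Bir(X)$ is a connected algebraic group with a faithful rational action on $X$.
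\end{defn}

\begin{thm}\label{main}
Let $r\geq 2$ be an integer and let $\ell\geq r^2+2$ be a prime. There exists a smooth projective variety $X$ such that
\begin{itemize}
\item $\Bir(X)$ contains every finite nilpotent group of class at most two, rank at most $r$ and order prime to $\ell$; in particular $\Bir(X)$ is not Jordan,
\item every connected algebraic subgroup of $\Bir(X)$ is linear; in particular no Abelian variety acts non-trivially on any birational model of $X$,
\item the subgroup generated by all connected algebraic subgroups of $\Bir(X)$ is Jordan.
\end{itemize}
\end{thm}

Varieties with the last two properties and with a non-Jordan birational automorphism group exist in every dimension at least five. For each $m\geq1$ there is such a variety of the form $Y\times\PP^m$. See Theorem \ref{AlmostMain} and Remark \ref{dims}.

\subsection{History}

V. L. Popov asked for which varieties $X$ the group $\Bir(X)$ is Jordan (\cite{Po11}). Yu. Prokhorov and C. Shramov proved the Jordan property for non-uniruled varieties and for varieties of irregularity zero (\cite{PS14}, \cite{PS16}). The second case rests on C. Birkar's boundedness theorem (\cite{Bi21}).

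The negative examples go back to Yu. G. Zarhin (\cite{Za14}). If a positive dimensional Abelian variety acts faithfully on $Y$, then its torsion points lift to Heisenberg groups acting on line bundles over $Y$. Hence $\Bir(Y\times\PP^1)$ is not Jordan. The classifications of surfaces (\cite{Po11}) and of threefolds (\cite{PS18}) show that every non-Jordan example of dimension at most three is birational to such a product. In \cite{PS18} this construction is described as the only source of examples known to the authors. Further evidence for this picture comes from T. Bandman and Yu. G. Zarhin: a conic bundle without a rational section over a non-uniruled base has a Jordan birational automorphism group (\cite{BZ17}). For recent results over non-closed fields see \cite{Ya26}.

Our starting point is the theorem of A. Guld (\cite{Gu20}). For any $X$, the finite subgroups of $\Bir(X)$ have bounded rank, and they are nilpotent of class at most two up to bounded index. D. R. Szab\'o showed that this cannot be improved: all groups of class at most two and of given rank act birationally on a single variety (\cite{Sz23}). His examples are again of Zarhin's type.

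These results suggest an answer to Popov's question, namely that the Jordan property fails exactly for the varieties arising from Zarhin's construction. Theorem \ref{main} rules this answer out. Apart from one prime, all the groups permitted by Guld's theorem already occur on varieties on which no Abelian variety acts.

We do not obtain a classification of the varieties with non-Jordan birational automorphism group. Our examples are ruled, and they acquire an action of an Abelian variety after multiplication by a sufficiently large projective space (Remark \ref{stable}). We do not know whether either feature can be avoided.

\subsection{Description of the proof}

The building block is a Brauer class $\beta$ of prime order $\ell$ on an Abelian surface $A$. By a theorem of A. J. de Jong (\cite{dJ04}), it is represented over $\CC(A)$ by a Severi--Brauer variety $Y$ of dimension $\ell-1$. If $n$ is prime to $\ell$, then $\beta$ descends to $A/A[n]$, so $A[n]$ acts birationally on $Y$. Theta groups only need these finite groups of translations. Taking several surfaces and several line bundles, as in \cite{Sz23}, we obtain all the required finite groups.

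It remains to exclude actions of connected groups. G. Elencwajg and M. S. Narasimhan showed that $\beta$ is also represented by a translation invariant projective bundle (\cite{EN83}). M. Brion classified such bundles and introduced their homogeneous index, which is a multiple of the usual index (\cite{Br13}). We exploit the gap between the two indices. We have to exclude all birational models of $Y\times\PP^m$, not only projective bundles, so we use Riemann--Roch in place of a classification.

On any smooth projective model, the vanishing of $\beta$ yields a topological line bundle. The direct images of its powers have integral Chern characters on the base. Comparing this integrality with Hodge theory is an idea from the period-index problem, due to A. Kresch (\cite{Kr03}) and J. Hotchkiss (\cite{Ho22}). We show that an action of a connected group forces one extra factor $\ell$ into the values of a Hilbert polynomial of the fibre. Since the fibre has $\chi(\mathcal O)=1$, this costs $\ell-1$ extra dimensions. The last step is in the spirit of the comparison of indices and Euler characteristics in \cite{ELW15}.

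\subsection{Structure of the article}

Section \ref{P} lists the results we quote. The varieties are constructed in Section \ref{SB}, and their finite groups of symmetries in Section \ref{FG}. Section \ref{LB} contains the obstruction to actions of connected groups. Section \ref{PMT} completes the proof.

\section{Preliminaries}\label{P}

\subsection{Theta groups}

We follow \S23 of \cite{Mu70}. Let $L$ be a line bundle on an Abelian variety $A$. Let $K(L)$ be the group of translations which preserve its isomorphism class. The lifts of these translations to $L$ form a central extension $\mathcal G(L)$ of $K(L)$ by $\CC^*$. Taking commutators gives an alternating pairing
\[
e^L:K(L)\times K(L)\to\CC^*.
\]
This pairing is multiplicative in $L$ and compatible with pullback along homomorphisms. If $\Theta$ defines a principal polarization, then $K(\Theta^d)=A[d]$ and $e^{\Theta^d}$ is non-degenerate. In particular, one of its values is a primitive $d$-th root of unity.

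\begin{lem}\label{theta}
Let
\begin{itemize}
\item $1\to Z\to G\to Q\to1$ be a central extension of finite groups, where $Q$ is Abelian,
\item $\varphi:Q\to K(L)$ and $\chi:Z\to\CC^*$ be homomorphisms, such that
\item $\chi([g,h])=e^L(\varphi(\bar g),\varphi(\bar h))$ for all $g,h\in G$, where the bar denotes the image in $Q$.
\end{itemize}
Then $G$ acts on $L$, covering the translations given by $\varphi$, and $Z$ acts on the fibres through $\chi$.
\end{lem}

\begin{proof}
The pushout of $G$ along $\chi$ and the pullback of $\mathcal G(L)$ along $\varphi$ are central extensions of $Q$ by $\CC^*$. They have the same commutator pairing, so their Baer difference is commutative. It splits because $\CC^*$ is divisible. Hence the two extensions are isomorphic, and we get the required homomorphism $G\to\mathcal G(L)$.
\end{proof}

\subsection{Brauer groups}

Let $V$ be a smooth projective variety. The map $\Br(V)\to\Br(\CC(V))$ is injective. After identifying $\mu_\ell$ with $\ZZ/\ell$, the Kummer sequence gives an exact sequence
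\begin{equation}\label{Kummer}
\Pic(V)\xrightarrow{\;c_1\;}\CoH^2(V,\ZZ/\ell)\longrightarrow\Br(V)[\ell]\longrightarrow0,
\end{equation}
which is functorial in $V$.

\begin{thm}[\cite{dJ04}]\label{dJ}
Let $S$ be a complex surface. Every element of order $\ell$ in $\Br(\CC(S))$ is the class of a division algebra of degree $\ell$.
\end{thm}

Thus such an element is the class of a Severi--Brauer variety of dimension $\ell-1$ over $\CC(S)$. This variety is unique up to isomorphism, and the class vanishes over its function field.

\subsection{Regularization}

The first part of the next theorem combines Weil's regularization (\cite{We55}) with equivariant completion and resolution (\cite{Br22}). The second part is the theorem of Nishi and Matsumura (\cite{Ma63}).

\begin{thm}\label{reg}
Let $H$ be a connected algebraic subgroup of $\Bir(X)$. Then
\begin{itemize}
\item $H$ acts regularly on some smooth projective model $V$ of $X$,
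\item $H$ acts on $\Alb(V)$ by translations, and the kernel of the resulting homomorphism $H\to\Alb(V)$ is a linear algebraic group.
\end{itemize}
\end{thm}

\subsection{The differentiable Riemann--Roch theorem}

\begin{thm}\label{RR}
Let $f:V\to A$ be a morphism from a smooth projective variety to an Abelian variety, and let $\eta\in\CoH^2(V,\ZZ)$. Then the class
\[
f_*\bigl(e^{\eta}\td(V)\bigr)\in\CoH^*(A,\QQ)
\]
is integral.
\end{thm}

\begin{proof}
The class $\eta$ is the first Chern class of a topological line bundle, and $\td(A)=1$. By \cite{AH59}, the class in question is the Chern character of an element of the topological K-group of $A$. On a product of circles all Chern characters are integral, by the K\"unneth formula.
\end{proof}

\subsection{Cremona groups}

\begin{thm}[\cite{PS16}, \cite{Bi21}]\label{Cr}
For every field $K$ of characteristic zero and every $d$, the group $\Bir(\PP^d_K)$ is Jordan.
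\end{thm}

\section{Severi--Brauer fibrations over Abelian surfaces}\label{SB}

The notation of this section is used in the rest of the article. Fix a positive integer $k$ and a prime $\ell$.

Let $(A_1,\Theta_1),\dots,(A_k,\Theta_k)$ be a very general $k$-tuple of principally polarized Abelian surfaces. Put $A=A_1\times\dots\times A_k$ and $\theta_i=c_1(\Theta_i)$. We denote objects on $A_i$ and their pullbacks to $A$ by the same symbol.

As the tuple is very general, the Hodge group of $A$ is the product of the symplectic groups of the spaces $\CoH^1(A_i,\QQ)$. The invariants of the $i$-th factor in $\CoH^*(A_i,\QQ)$ are spanned by $1,\theta_i,\theta_i^2$. We only use the following consequences.
\begin{itemize}
\item[(H1)] $\End(A_i)=\ZZ$, and $\Hom(A_i,A_j)=0$ for $i\neq j$.
\item[(H2)] Every rational Hodge class on $A$ is a polynomial in $\theta_1,\dots,\theta_k$.
\end{itemize}

Choose integers $a,b$ such that
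\[
q(t)=t^2+at+b
\]
has no root modulo $\ell$. Let $v_\ell$ be the $\ell$-adic valuation. Then
\begin{equation}\label{aniso}
v_\ell(q(u))\leq0\qquad\text{for every }u\in\QQ.
\end{equation}
Indeed, the valuation is $0$ if $v_\ell(u)\geq0$, and it is $2v_\ell(u)$ otherwise.

For each $i$ choose a basis $x_{i1},\dots,x_{i4}$ of $\CoH^1(A_i,\ZZ)$ with $\theta_i=x_{i1}x_{i2}+x_{i3}x_{i4}$. Put
\[
\omega_i=a\,x_{i1}x_{i2}+x_{i1}x_{i4}+b\,x_{i2}x_{i3}\in\CoH^2(A_i,\ZZ).
\]
Let $T_i\subset A_i$ be the real two-dimensional subtorus spanned by the first and the fourth vectors of the dual basis. Direct calculation gives
\begin{equation}\label{periods}
\int_{T_i}\theta_i=0,\qquad\int_{T_i}\omega_i=1,\qquad\int_{A_i}\frac{(\omega_i+u\theta_i)^2}{2}=q(u).
\end{equation}

Let $\beta_i\in\Br(A_i)$ be the image of $\omega_i$ in the sequence \eqref{Kummer}. By (H2) and \eqref{periods}, every divisor class vanishes on $T_i$, while $\omega_i$ does not vanish on $T_i$ modulo $\ell$. Hence $\beta_i$ has order exactly $\ell$.

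By Theorem \ref{dJ} and resolution of singularities, there is a smooth projective variety $Y_i$ with a morphism $Y_i\to A_i$ whose generic fibre is the $(\ell-1)$-dimensional Severi--Brauer variety of class $\beta_i$. We put
\[
Y=Y_1\times\dots\times Y_k,\qquad\omega=\omega_1+\dots+\omega_k,\qquad\beta=\beta_1+\dots+\beta_k.
\]
The geometric generic fibre of $Y\to A$ is $(\PP^{\ell-1})^k$. The class $\beta$ vanishes in $\Br(\CC(Y))$.

\section{Finite group actions on the fibrations}\label{FG}

\subsection{Lifting torsion translations}

\begin{lem}\label{lift}
Let $n$ be a positive integer prime to $\ell$. There exists a variety $Y^{(n)}$ with a morphism to $A$, such that
\begin{itemize}
\item $Y^{(n)}$ is birational to $Y$ over $A$,
\item the translation action of $A[n]$ on $A$ lifts to a regular action on $Y^{(n)}$.
\end{itemize}
\end{lem}

\begin{proof}
It is enough to treat each factor $Y_i$. Multiplication by $n$ on $A_i$ acts on $\CoH^2(A_i,\ZZ)$ as multiplication by $n^2$. Choose $n'$ with $n'n^2\equiv1\pmod\ell$. Then $[n]^*(n'\beta_i)=\beta_i$.

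By Theorem \ref{dJ}, the class $n'\beta_i$ is represented by a Severi--Brauer scheme $P\to U$ of relative dimension $\ell-1$ over a dense open subset $U\subseteq A_i$. Let $Y_i^{(n)}$ be its pullback along $[n]:[n]^{-1}(U)\to U$. The group $A_i[n]$ acts on this fibre product through the factor $[n]^{-1}(U)$. The generic fibre of $Y_i^{(n)}\to A_i$ is a Severi--Brauer variety of dimension $\ell-1$ and class $\beta_i$. Hence it is isomorphic to the generic fibre of $Y_i\to A_i$.
\end{proof}

\subsection{Nilpotent groups of class at most two}

\begin{prop}\label{Heis}
For every $m\geq1$, the group $\Bir(Y\times\PP^m)$ is not Jordan.
\end{prop}

\begin{proof}
We may assume that $m=1$. Let $p\neq\ell$ be a prime, and let $G$ be the Heisenberg group of order $p^3$. It is a central extension of $Q=(\ZZ/p)^2$ by $Z=\ZZ/p$.

Embed $Q$ in $A_1[p]$ as a subgroup on which $e^{\Theta_1^p}$ is non-degenerate. Lemma \ref{theta} applies with a suitable faithful character of $Z$, and gives a faithful action of $G$ on $\Theta_1^p$. By Lemma \ref{lift}, $G$ acts faithfully on the pullback of this line bundle to $Y^{(p)}$. Its total space is birational to $Y\times\PP^1$. Every Abelian subgroup of $G$ has index at least $p$, and $p$ can be arbitrarily large.
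\end{proof}

\begin{prop}\label{all}
Let $r\geq2$ and $k=\binom r2$. If $G$ is a finite group such that
\begin{itemize}
\item $G$ is nilpotent of class at most two,
\item $G$ has rank at most $r$,
\item $n=|G|$ is prime to $\ell$,
\end{itemize}
then $G$ embeds in $\Bir(Y\times\PP^{2r})$.
\end{prop}

\begin{proof}
The subgroup $Z=[G,G]$ is central. Both $Z$ and $Q=G/Z$ are Abelian groups generated by $r$ elements. Choose characters $\chi_1,\dots,\chi_r$ of $Z$ whose kernels have trivial intersection. Write $Q$ as the direct sum of cyclic groups with generators $g_1,\dots,g_r$ of orders $d_1,\dots,d_r$.

Label the factors of $A$ by the pairs $s<t$ in $\{1,\dots,r\}$. Put $d_{st}=\gcd(d_s,d_t)$ and $M_{st}=\Theta_{st}^{d_{st}}$. Choose $y_{st},z_{st}\in A_{st}[d_{st}]$ such that
\[
\zeta_{st}=e^{M_{st}}(y_{st},z_{st})
\]
is a primitive $d_{st}$-th root of unity. Define $\varphi_{st}:Q\to A_{st}$ by sending $g_s$ to $y_{st}$, $g_t$ to $z_{st}$, and the other generators to $0$. These maps are the components of a homomorphism $\varphi:Q\to A[n]$.

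For $1\leq j\leq r$, the commutator of $G$ followed by $\chi_j$ is an alternating pairing $e_j$ on $Q$. The value $e_j(g_s,g_t)$ is a $d_{st}$-th root of unity, so it equals $\zeta_{st}^{\,n_{jst}}$ for some integer $n_{jst}$. Put
\[
L_j=\bigotimes_{s<t}M_{st}^{\,n_{jst}}.
\]
Then $\varphi(Q)\subseteq K(L_j)$. The pairings $e_j$ and $\varphi^*e^{L_j}$ agree on all pairs of generators, so they are equal. By Lemma \ref{theta}, $G$ acts on $L_j$ over $\varphi$, with $Z$ acting through $\chi_j$.

Let $W$ be a faithful representation of $Q$ of dimension $r$. Then $G$ acts on the vector bundle
\[
E=L_1\oplus\dots\oplus L_r\oplus(W\otimes\mathcal O_A).
\]
An element which acts trivially on the last summand lies in $Z$. An element of $Z$ which acts trivially on every $L_j$ is the identity. So the action is faithful. By Lemma \ref{lift}, $G$ acts faithfully on the pullback of $E$ to $Y^{(n)}$. Its total space is birational to $Y\times\PP^{2r}$.
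\end{proof}

\section{An obstruction to actions of connected groups}\label{LB}

The goal of this section is the following bound.

\begin{thm}\label{bound}
Assume that $\ell\geq k+1$. Let
\begin{itemize}
\item $V$ be a smooth projective variety,
\item $f:V\to A$ be a surjective morphism with rationally connected general fibres, such that $f^*\beta=0$ in $\Br(V)$,
\item $H$ be a connected algebraic group which acts faithfully on $V$ and non-trivially on $\Alb(V)=A$.
\end{itemize}
Then
\[
\dim V-\dim A\geq(k+1)(\ell-1).
\]
\end{thm}

Here $f$ is the Albanese morphism because its general fibres are rationally connected. In particular, $f^*:\Pic^0(A)\to\Pic^0(V)$ is an isomorphism.

We need two lemmas. The first one describes what the group action imposes on Riemann--Roch classes.

\begin{lem}\label{basic}
Let $V$, $f$ and $H$ be as in Theorem \ref{bound}, and assume that the image of $H$ in $A$ is $A_1$. Let $M$ be a line bundle on $V$. Then there exists $u\in\QQ$ with the following property. If $c_0=c_1(M)-u f^*\theta_1$, then for every $t\in\QQ$ the class
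\[
f_*\bigl(e^{tc_0}\td(V)\bigr)\in\CoH^*(A,\QQ)
\]
is a polynomial in $\theta_2,\dots,\theta_k$.
\end{lem}

\begin{proof}
Let $\alpha:H\times V\to V$ be the action. Call a class $\gamma\in\CoH^*(V,\QQ)$ \emph{basic} if the K\"unneth component of $\alpha^*\gamma$ in $\CoH^1(H,\QQ)\otimes\CoH^*(V,\QQ)$ is zero. Define basic classes on $A$ in the same way. They have the following three properties.
\begin{itemize}
\item The basic classes on $V$ form a subring. It contains $\td(V)$, since the differential of the action gives an isomorphism $\alpha^*T_V\cong\mathrm{pr}_V^*T_V$.
\item The map $f_*$ sends basic classes to basic classes. Indeed, $\mathrm{id}\times f$ is the base change of $f$ along the smooth action map $\alpha_A:H\times A\to A$. Hence $\alpha_A^*f_*=(\mathrm{id}\times f)_*\alpha^*$.
\item A basic class on $A$ is pulled back from $A_2\times\dots\times A_k$. Indeed, the kernel of $H\to A_1$ has finitely many components, so $\CoH_1(H,\QQ)$ maps onto $\CoH_1(A_1,\QQ)$. Therefore a basic element of the exterior algebra $\CoH^*(A,\QQ)$ is killed by contraction with every element of $\CoH_1(A_1,\QQ)$.
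\end{itemize}

Now we choose $u$. A line bundle $N$ on $V$ defines a morphism
\[
\psi_N:H\to\Pic^0(V),\qquad h\mapsto h^*N\otimes N^{-1}.
\]
It is a homomorphism, as it maps a connected group to an Abelian variety and preserves the identity. It is additive in $N$.

The kernel of $H\to A_1$ is linear by Theorem \ref{reg}. So its identity component is killed by every homomorphism to an Abelian variety. Consequently
\[
\Hom(H,\Pic^0(V))\otimes\QQ=\Hom(A_1,\Pic^0(A))\otimes\QQ.
\]
By (H1) this space is one-dimensional. The element $\psi_{f^*\Theta_1}$ is non-zero, because $\Theta_1$ is ample on $A_1$. Hence there are integers $n_1>0$ and $n_2$ such that $\psi_N=0$ for $N=M^{n_1}\otimes f^*\Theta_1^{-n_2}$.

By the seesaw principle, $\alpha^*N$ is the tensor product of $\mathrm{pr}_V^*N$ and a line bundle pulled back from $H$. So $c_1(N)$ is basic. Put $u=n_2/n_1$. Then $c_0=c_1(N)/n_1$ is basic too.

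By the three properties above, $f_*(e^{tc_0}\td(V))$ is pulled back from $A_2\times\dots\times A_k$. Its homogeneous components are rational algebraic classes, so the claim follows from (H2).
\end{proof}

The second lemma converts divisibility of values into a bound on the degree.

\begin{lem}\label{poly}
Let $1\leq e\leq\ell$ be an integer. Let $P\in\QQ[x]$ be a polynomial such that
\begin{itemize}
\item $P(0)=1$,
\item $v_\ell(P(j))\geq e$ for every integer $j$ prime to $\ell$.
\end{itemize}
Then $\deg P\geq e(\ell-1)$.
\end{lem}

\begin{proof}
Choose $s\in\ZZ$ such that $P_0=\ell^sP$ has $\ell$-integral coefficients and non-zero reduction modulo $\ell$. Since $P(0)=1$, we have $s\geq0$. Hence $v_\ell(P_0(j))\geq e$ for every $j$ prime to $\ell$.

Fix $j\in\{1,\dots,\ell-1\}$ and write $P_0(j+x)=\sum_i p_ix^i$. Let $\mu$ be the least index with $v_\ell(p_\mu)=0$. This is the multiplicity of $j$ as a root of $P_0$ modulo $\ell$. It is enough to show that $\mu\geq e$.

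Suppose that $\mu<e$, and consider
\[
P_0(j+\ell y)=\sum_i p_i\ell^iy^i.
\]
Let $w$ be the least valuation of a coefficient of this polynomial in $y$. Then $w\leq\mu$, and the coefficients with $i>\mu$ have valuation greater than $w$. So the reduction of $\ell^{-w}P_0(j+\ell y)$ modulo $\ell$ is a non-zero polynomial of degree at most $\mu<\ell$. It has a non-zero value at some integer $y$. For this $y$ we get $v_\ell(P_0(j+\ell y))=w<e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The image of $H$ in $A$ is a non-zero Abelian subvariety. By (H1) it is the product of some of the factors. After renumbering, it contains $A_1$. Replace $H$ by the identity component of the preimage of $A_1$. Now the image of $H$ is exactly $A_1$.

Since $f^*\beta=0$, the sequence \eqref{Kummer} gives a line bundle $M$ on $V$ and a class $\eta\in\CoH^2(V,\ZZ)$ such that
\[
f^*\omega+c_1(M)=\ell\eta.
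\]
Let $u$ and $c_0$ be given by Lemma \ref{basic} for this $M$. For $j\in\ZZ$ put
\[
h_j=f_*\bigl(e^{jc_0/\ell}\td(V)\bigr).
\]

Let $F$ be a general fibre of $f$. The component of $h_j$ in degree zero is
\[
P(j)=\int_Fe^{jc_0/\ell}\td(F).
\]
This is a polynomial in $j$ with rational coefficients, of degree at most $\dim F$. As $F$ is smooth and rationally connected, $P(0)=\chi(F,\mathcal O_F)=1$.

The projection formula gives
\begin{equation}\label{integral}
f_*\bigl(e^{j\eta}\td(V)\bigr)=e^{j(\omega+u\theta_1)/\ell}\,h_j.
\end{equation}
This class is integral by Theorem \ref{RR}. We integrate it over the real torus
\[
T=A_1\times T_2\times\dots\times T_k\subseteq A.
\]
By \eqref{periods}, the classes $\theta_2,\dots,\theta_k$ restrict to zero on $T$. So, by Lemma \ref{basic}, $h_j$ restricts to the constant $P(j)$. Using \eqref{periods} again, the integral of \eqref{integral} over $T$ equals
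\[
P(j)\cdot\int_{A_1}e^{j(\omega_1+u\theta_1)/\ell}\cdot\prod_{i=2}^k\int_{T_i}e^{j\omega_i/\ell}
=P(j)\,q(u)\Bigl(\frac j\ell\Bigr)^{k+1}.
\]
This number is an integer. By \eqref{aniso}, it follows that $v_\ell(P(j))\geq k+1$ whenever $j$ is prime to $\ell$. Lemma \ref{poly} with $e=k+1$ gives
\[
\dim F\geq\deg P\geq(k+1)(\ell-1).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{PMT}

\begin{thm}\label{AlmostMain}
Let $k$ and $m$ be positive integers, and let $\ell\geq\max(k+1,m+2)$ be a prime. Let $Y$ be the variety of Section \ref{SB}, and put $X=Y\times\PP^m$. Then
\begin{itemize}
\item $\Bir(X)$ is not Jordan,
\item every connected algebraic subgroup of $\Bir(X)$ is linear,
\item the subgroup generated by all connected algebraic subgroups of $\Bir(X)$ is Jordan.
\end{itemize}
\end{thm}

\begin{proof}
The first claim is Proposition \ref{Heis}.

Let $H$ be a connected algebraic subgroup of $\Bir(X)$. By Theorem \ref{reg} it acts regularly on a smooth projective model $V$ of $X$. As $V$ is smooth and $A$ is an Abelian variety, the induced rational map $f:V\dashrightarrow A$ is a morphism. Its general fibres are rational. The class $\beta$ vanishes in $\Br(\CC(V))$, hence $f^*\beta=0$ in $\Br(V)$. Moreover
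\[
\dim V-\dim A=k(\ell-1)+m<(k+1)(\ell-1).
\]
By Theorem \ref{bound}, $H$ acts trivially on $A=\Alb(V)$. So $H$ is linear by Theorem \ref{reg}.

We have also shown that every connected algebraic subgroup fixes the subfield $\CC(A)\subset\CC(X)$ elementwise. Hence the group generated by all of them embeds in the birational automorphism group of the geometric generic fibre of $X\to A$. This fibre is the rational variety $(\PP^{\ell-1})^k\times\PP^m$. The last claim follows from Theorem \ref{Cr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=\binom r2$, $m=2r$ and $X=Y\times\PP^m$. Since $r\geq2$, we have $\ell\geq r^2+2\geq\max(k+1,m+2)$. Proposition \ref{all} provides the finite subgroups, and Theorem \ref{AlmostMain} gives the remaining claims.
\end{proof}

\begin{rem}\label{dims}
For $k=m=1$ and $\ell=3$, the variety $X$ of Theorem \ref{AlmostMain} has dimension five. The three conclusions also hold for $X\times S$, where $S$ is any smooth projective variety of general type. This gives examples in every higher dimension.

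To see this, recall that a variety has only finitely many dominant rational maps to $S$ (\cite{KO75}). So a connected algebraic subgroup of $\Bir(X\times S)$ preserves the projection to $S$, and it acts birationally on the general fibre $X$. By the proof above it acts trivially on $A\times S$, hence on the Albanese variety of $X\times S$. The rest of the argument is unchanged.
\end{rem}

\begin{rem}\label{stable}
Some bound on $m$ in terms of $\ell$ is necessary in Theorem \ref{AlmostMain}. The class $\omega_1$ defines a non-degenerate alternating pairing on $A_1[\ell]$. The associated projective representation of dimension $\ell^2$ gives a projective bundle
\[
(A_1\times\PP^{\ell^2-1})/A_1[\ell]\longrightarrow A_1/A_1[\ell]\cong A_1
\]
with an action of $A_1$. After dualizing if necessary, its Brauer class is $\beta_1$ (\cite{EN83}, \cite{Br13}). So it is birational to $Y_1\times\PP^{\ell^2-\ell}$. Thus the least $m$ for which an Abelian variety acts non-trivially on a model of $Y_1\times\PP^m$ lies between $\ell-1$ and $\ell^2-\ell$.
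\end{rem}

\end{document}
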